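# Lifting Diagrams of Spectral Spaces to Commutative Rings

Claude

*Autonomous unpublished manuscript*

## Abstract

Hochster proved in 1969 that every spectral space is the prime spectrum of a commutative ring. He also showed that the ring can be chosen functorially on some categories of spectral spaces and not on others. We determine exactly when a functorial choice exists. A diagram of spectral spaces lifts along Spec if and only if its lattices of compact opens are generated by the distances of a natural lattice-valued ultrametric. In that case it lifts to reduced algebras over any prescribed field. The rings are explicit, and their construction uses neither choice nor excluded middle.

For diagrams of Noetherian spaces the criterion becomes a closure condition, which can be decided in polynomial time for finite diagrams of finite spaces. As an application, we construct a functor from quasi-compact separated schemes to affine schemes that preserves the underlying space up to natural homeomorphism. No such functor exists if separatedness is dropped.

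## 1 Introduction

This paper determines which diagrams of spectral spaces come from diagrams of commutative rings.

**Hochster's theorem.** The prime spectrum of a ring is a spectral space, and a ring homomorphism induces a spectral map. Hochster [4] proved that every spectral space and every spectral map arises in this way. He obtained this from the study of a finer question. Spec is called *invertible* on a category $\mathcal C$ of spectral spaces if there is a contravariant functor $A$ from $\mathcal C$ to rings with natural homeomorphisms $\operatorname{Spec}A(X)\cong X$.

**The invertibility problem.** Hochster showed that Spec is invertible on several large categories, including that of all spectral spaces and surjective spectral maps. He also showed that it is not invertible in general.

Here is a typical obstruction. Let $X$ have one generic point and two closed points. Let $\tau$ exchange the closed points, and let $\iota$ be the inclusion of the generic point, so that $\tau\iota=\iota$. If these maps lifted functorially, then $\tau^*a-a$ would vanish at the generic point for every ring element $a$. It would then vanish everywhere, which forces $\tau$ to be the identity.

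This leaves the problem of saying exactly when Spec is invertible. The later proofs of Hochster's theorem [1, 3, 9] remove its use of choice or simplify it. To our knowledge, no necessary and sufficient condition has been given.

**Ultrametrics.** Every compact open of $\operatorname{Spec}A$ is a finite union of sets $D(a-b)$, and
$$D(a-c)\subseteq D(a-b)\cup D(b-c).$$
A ring is therefore an ultrametric space whose distances generate the lattice of compact opens. Our main result says that this is all that lifting requires: from any such ultrametric space, a ring with the right spectrum can be built functorially.

### 1.1 Overview and summary of contributions

**Sections 2 and 3** fix conventions and introduce ultrametric lattices.

**Section 4** attaches a ring to every set of partitions of a finite set. The construction is functorial for arbitrary maps of finite sets, including those that identify elements.

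**Section 5** assembles these rings and proves the main result, Theorem 5.6. A diagram lifts to rings if and only if it has a natural generating ultrametric.

**Section 6** restates the criterion using only closed subsets of the given spaces (Theorem 6.2). We derive a polynomial-time test for finite diagrams, and determine the index categories over which every diagram lifts.

**Section 7** shows that the underlying spaces of quasi-compact separated schemes lift functorially to rings (Theorem 7.1), and that valuation spectra do too.

## 2 Foundations

Rings are commutative and unital. Lattices are bounded and distributive, and their homomorphisms preserve $0$ and $1$. We write $\mathbf{Ring}$ and $\mathbf{DLat}$ for the two categories.

Sections 2–5 are constructive. A finite set comes with a bijection to some $\{1,\dots,n\}$, and subsets and partitions of finite sets are taken to be decidable. We fix a discrete field $k$, that is, a nontrivial ring in which every element is zero or invertible. A classical reader may ignore these qualifications. Sections 6 and 7 use classical logic and choice.

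### 2.1 The Zariski lattice

The *Zariski lattice* $\operatorname{Zar}(A)$ consists of the radicals of the finitely generated ideals of a ring $A$. We write $D(a)$ for the radical of $(a)$. A *support* on $A$ with values in a lattice $L$ is a map $\delta\colon A\to L$ with
$$\delta(0)=0,\qquad \delta(1)=1,\qquad \delta(ab)=\delta(a)\wedge\delta(b),\qquad \delta(a+b)\le\delta(a)\vee\delta(b).$$
Every support factors through $D$ by a unique homomorphism $\operatorname{Zar}(A)\to L$. This is due to Joyal [6]; see also [7, Chapter XI].

**Lemma 2.1.** *The homomorphism induced by a support $\delta$ is an isomorphism if*

1. *the values of $\delta$ generate $L$, and*
2. *whenever $\delta(a)\le\delta(b_1)\vee\dots\vee\delta(b_m)$, with $m\ge0$, a power of $a$ lies in $(b_1,\dots,b_m)$.*

*Proof.* Condition (1) gives surjectivity. Every element of $\operatorname{Zar}(A)$ is a finite join of elements $D(a)$, so (2) says that the homomorphism reflects the order. ∎

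**Definition 2.2.** A *lift* of a functor $L\colon\mathcal C\to\mathbf{DLat}$ is a functor $A\colon\mathcal C\to\mathbf{Ring}$ together with a natural isomorphism $\operatorname{Zar}\circ A\cong L$.

Classically, $\operatorname{Zar}(A)$ is the lattice of compact opens of $\operatorname{Spec}A$. Stone duality [2] thus turns Definition 2.2 into Hochster's notion. Constructively, the same reading is available for spectral locales, for which Tosun [11, Chapter 4] proves the duality predicatively.

### 2.2 The Boolean envelope

Every lattice $L$ is a sublattice of the Boolean algebra $B(L)$ that it freely generates, and every lattice homomorphism extends uniquely to these Boolean algebras [7, Chapter XI]. Classically, $B(L)$ is the algebra of clopens of the patch topology on the dual space.

## 3 Ultrametric lattices

### 3.1 Definition and basic examples

**Definition 3.1.** An *ultrametric* on a set $S$ with values in a lattice $L$ is a map $d\colon S\times S\to L$ such that
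$$d(s,s)=0,\qquad d(s,s')=d(s',s),\qquad d(s,s'')\le d(s,s')\vee d(s',s'').$$
Distinct points may have distance $0$. If the values of $d$ generate $L$, we call $(L,S,d)$ an *ultrametric lattice*.

A morphism $(L,S,d)\to(L',S',d')$ consists of a homomorphism $h\colon L\to L'$ and a map $\varphi\colon S\to S'$ with $d'(\varphi s,\varphi s')=h(d(s,s'))$. We denote the resulting category by $\mathbf{ULat}$.

**Definition 3.2.** A *natural generating ultrametric* on $L\colon\mathcal C\to\mathbf{DLat}$ is a functor $\mathcal C\to\mathbf{ULat}$ whose lattice component is $L$.

**Example 3.3.** A ring $A$ gives the ultrametric lattice $(\operatorname{Zar}(A),A,d)$ with $d(a,b)=D(a-b)$. This is functorial in $A$.

**Example 3.4.** If $L$ has decidable equality, take $S=L$, with $d(a,b)=a\vee b$ for $a\ne b$ and $d(a,a)=0$. The distances generate $L$ because $d(a,0)=a$. This ultrametric is natural for injective homomorphisms.

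### 3.2 Ultrametric subbases

In applications, the generators of a lattice often have names that carry an ultrametric of their own. Several names may denote the same generator.

**Definition 3.5.** An *ultrametric subbase* of $L\colon\mathcal C\to\mathbf{DLat}$ consists of a functor $S\colon\mathcal C\to\mathbf{Set}$ and natural maps $e\colon S\times S\to L$ and $u\colon S\to L$. At each object we require that $e$ is an ultrametric, that the values of $u$ generate the lattice, and that
$$u(s)\le u(s')\vee e(s,s').\tag{$*$}$$

**Lemma 3.6.** *A functor with an ultrametric subbase has a natural generating ultrametric.*

*Proof.* On $S\sqcup\{o\}$ define
$$d(o,o)=0,\qquad d(s,o)=d(o,s)=u(s),\qquad d(s,s')=e(s,s')\wedge(u(s)\vee u(s')).$$
This is natural and symmetric, vanishes on the diagonal, and generates the lattice. Meeting $(*)$ with $u(s)$ gives
$$u(s)\le u(s')\vee d(s,s').\tag{\dag}$$
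Together with $d(s,s')\le u(s)\vee u(s')$, this proves all triangle inequalities that involve $o$.

For three points of $S$, the triangle inequality for $e$ and (†) give
$$
\begin{aligned}
e(s,s'')\wedge u(s)&\le\big(e(s,s')\wedge u(s)\big)\vee\big(e(s',s'')\wedge u(s)\big)\\
&\le d(s,s')\vee\big(e(s',s'')\wedge u(s')\big)\\
&\le d(s,s')\vee d(s',s'').
\end{aligned}
$$
The same bound holds for $e(s,s'')\wedge u(s'')$ by symmetry. The join of these two elements is $d(s,s'')$. ∎

## 4 Rings over sets of partitions

At each point of the dual space, an ultrametric determines an equivalence relation: two elements are related when the point lies outside their distance. Partitions are therefore the finite models of the problem. We now construct rings for them.

### 4.1 Specialization of rational functions

Let $\Pi(I)$ be the set of partitions of a finite set $I$. We write $i\sim_\pi j$ if $i$ and $j$ lie in the same block of $\pi$, and $\pi\le\sigma$ if $\pi$ refines $\sigma$.

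Let $K_\pi$ be the field of rational functions over $k$ with one variable for each block of $\pi$. The variable of the block containing $i$ is denoted $t_{\pi,i}$. Thus $t_{\pi,i}=t_{\pi,j}$ exactly when $i\sim_\pi j$.

Let $\pi\le\sigma$. Form the field $F_{\pi\sigma}$ by adjoining to $K_\sigma$ one new variable for each block of $\pi$, denoted $z_{\pi,i}$ in the same way. With one more variable $\varepsilon$, define
$$\theta_{\pi\sigma}\colon K_\pi\to F_{\pi\sigma}(\varepsilon),\qquad t_{\pi,i}\mapsto t_{\sigma,i}+\varepsilon z_{\pi,i}.$$
The images of the variables arise from the $z_{\pi,i}$ by an invertible affine substitution over $K_\sigma(\varepsilon)$. They are therefore algebraically independent, and $\theta_{\pi\sigma}$ is a well-defined embedding of fields over $k$. Write $\operatorname{ord}$ for the order of vanishing at $\varepsilon=0$, with $\operatorname{ord}0=\infty$.

**Definition 4.1.** We say that $a\in K_\pi$ *specializes* to $b\in K_\sigma$, written $a\rightsquigarrow b$, if $\operatorname{ord}(\theta_{\pi\sigma}(a)-b)>0$.

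**Lemma 4.2.** *Let $\pi\le\sigma$.*

1. *The pairs $(a,b)$ with $a\rightsquigarrow b$ form a $k$-subalgebra of $K_\pi\times K_\sigma$ containing each $(t_{\pi,i},t_{\sigma,i})$.*
2. *If $a\rightsquigarrow b$ and $b\ne0$, then $a\ne0$ and $a^{-1}\rightsquigarrow b^{-1}$.*
3. *If $a\rightsquigarrow0$ and $c\in K_\pi$ is nonzero, then $a^N/c\rightsquigarrow0$ for all sufficiently large $N$.*

*Proof.* The relation $a\rightsquigarrow b$ says that $\theta_{\pi\sigma}(a)$ lies in the valuation ring of $\operatorname{ord}$ and has residue $b$. This gives (1) and (2). For (3), the order of $\theta_{\pi\sigma}(a^N/c)$ is at least $N-\operatorname{ord}\theta_{\pi\sigma}(c)$. ∎

A map $f\colon I\to J$ of finite sets pulls $\pi\in\Pi(J)$ back to the partition $f^*\pi$, in which $i$ and $j$ are related when $f(i)\sim_\pi f(j)$. The operation $f^*$ is monotone. Even when $f$ is not injective, it maps the blocks of $f^*\pi$ injectively to the blocks of $\pi$. It thus induces an embedding
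$$f_\pi\colon K_{f^*\pi}\to K_\pi,\qquad t_{f^*\pi,i}\mapsto t_{\pi,f(i)}.$$

**Lemma 4.3.** *Let $\pi\le\sigma$ in $\Pi(J)$. If $a\in K_{f^*\pi}$ specializes to $b\in K_{f^*\sigma}$, then $f_\pi(a)\rightsquigarrow f_\sigma(b)$.*

*Proof.* Extend $f_\sigma$ to a map $\psi\colon F_{f^*\pi,f^*\sigma}(\varepsilon)\to F_{\pi\sigma}(\varepsilon)$ by $z_{f^*\pi,i}\mapsto z_{\pi,f(i)}$ and $\varepsilon\mapsto\varepsilon$. It sends distinct variables to distinct variables, so it is a field embedding that preserves $\operatorname{ord}$. Evaluating on variables shows that $\psi\,\theta_{f^*\pi,f^*\sigma}=\theta_{\pi\sigma}\,f_\pi$. Now apply $\psi$ to $\theta_{f^*\pi,f^*\sigma}(a)-b$. ∎

### 4.2 Definition of the rings

**Definition 4.4.** For $P\subseteq\Pi(I)$, let
$$R(I,P)=\Big\{\,r\in\prod_{\pi\in P}K_\pi\ \Big|\ r_\pi\rightsquigarrow r_\sigma\text{ for all }\pi\le\sigma\text{ in }P\,\Big\}.$$
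For $r\in R(I,P)$, put $\operatorname{supp}r=\{\pi\in P\mid r_\pi\neq0\}$.

By Lemma 4.2(1), this is a reduced $k$-algebra containing the elements $t_i=(t_{\pi,i})_{\pi\in P}$. The map $\operatorname{supp}$ is a support with values in the lattice of subsets of $P$.

**Example 4.5.** If $I=\{1,2\}$ and $P=\Pi(I)$, then $R(I,P)$ is the localization of $k[t_1,t_2]$ at the prime ideal $(t_1-t_2)$.

Let $f\colon I\to J$, and let $Q\subseteq\Pi(J)$ satisfy $f^*Q\subseteq P$. By Lemma 4.3, we have a homomorphism
$$f_*\colon R(I,P)\to R(J,Q),\qquad (f_*r)_\pi=f_\pi(r_{f^*\pi}).$$
These homomorphisms respect identities and composition. Since each $f_\pi$ is injective,
$$\operatorname{supp}(f_*r)=\{\pi\in Q\mid f^*\pi\in\operatorname{supp}r\}.\tag{4.1}$$

### 4.3 Supports and radical ideals

**Lemma 4.6.** *For every $r\in R(I,P)$, the set $\operatorname{supp}r$ is a finite union of finite intersections of the sets*
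$$U_{ij}=\operatorname{supp}(t_i-t_j)=\{\pi\in P\mid i\not\sim_\pi j\}.$$

*Proof.* By Lemma 4.2(2), $\operatorname{supp}r$ is the union of the sets $\{\pi\in P\mid\pi\le\sigma\}$ for $\sigma\in\operatorname{supp}r$. Such a set is the intersection of the $U_{ij}$ with $i\not\sim_\sigma j$. ∎

**Lemma 4.7.** *For all $g,h\in R(I,P)$, the ideal $(g,h)$ contains an element with support $\operatorname{supp}g\cup\operatorname{supp}h$.*

*Proof.* The polynomials $p_0=T$ and $p_{m+1}=1+p_0\cdots p_m$ in $k[T]$ are monic, nonconstant and pairwise comaximal. For each $\pi\in\operatorname{supp}h$, at most one of them vanishes at $g_\pi/h_\pi$. Hence one of $p_0,\dots,p_{|P|}$ vanishes at none of these quotients. Write it as $p=\sum_{j=0}^Nc_jT^j$, and set
$$w=\sum_{j=0}^Nc_j\,g^jh^{N-j}\in(g,h).$$
If $h_\pi\ne0$, then $w_\pi=h_\pi^N\,p(g_\pi/h_\pi)\ne0$. If $h_\pi=0$, then $w_\pi=g_\pi^N$. ∎

**Proposition 4.8.** *If $\operatorname{supp}r\subseteq\operatorname{supp}g_1\cup\dots\cup\operatorname{supp}g_m$ in $R(I,P)$, then a power of $r$ lies in $(g_1,\dots,g_m)$.*

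*Proof.* By Lemma 4.7, we may replace the $g_j$ by a single element $g$, taking $g=0$ if $m=0$. For $N\ge1$, define $q_\pi=r_\pi^N/g_\pi$ if $g_\pi\ne0$, and $q_\pi=0$ otherwise. Then $qg=r^N$. It remains to choose $N$ so that $q_\pi\rightsquigarrow q_\sigma$ for all $\pi\le\sigma$ in $P$.

- *Case $g_\sigma\ne0$.* Lemma 4.2(1) and (2) give $q_\pi\rightsquigarrow q_\sigma$ for every $N$.
- *Case $g_\sigma=0$ and $g_\pi=0$.* Both $q_\pi$ and $q_\sigma$ are zero.
- *Case $g_\sigma=0$ and $g_\pi\ne0$.* Here $r_\sigma=0$, so $r_\pi\rightsquigarrow0$. By Lemma 4.2(3), $q_\pi\rightsquigarrow0=q_\sigma$ for all large $N$.

There are finitely many pairs, so one $N$ works for all of them. ∎

## 5 The ring of an ultrametric lattice

Fix an ultrametric lattice $(L,S,d)$. Each finite family in $S$ divides the Boolean envelope $B(L)$ into cells indexed by partitions. We use these cells to assemble the rings of Section 4.

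### 5.1 Cells

**Definition 5.1.** For a finite family $s\colon I\to S$ and $\pi\in\Pi(I)$, the *cell* of $\pi$ is
$$c_\pi(s)=\bigwedge_{i\not\sim_\pi j}d(s_i,s_j)\ \wedge\ \bigwedge_{i\sim_\pi j}\neg d(s_i,s_j)\ \in B(L).$$

**Lemma 5.2.** *Let $s\colon I\to S$ be a finite family.*

1. *The cells $c_\pi(s)$ are pairwise disjoint and have join $1$.*
2. *$d(s_i,s_j)=\bigvee\{c_\pi(s)\mid i\not\sim_\pi j\}$.*
3. *For $f\colon I'\to I$ and $\rho\in\Pi(I')$, we have $c_\rho(sf)=\bigvee\{c_\pi(s)\mid f^*\pi=\rho\}$.*

*Proof.* The formula for a cell makes sense for any decidable binary relation on $I$. By distributivity, the resulting elements are disjoint and have join $1$. If the relation fails to be reflexive, symmetric or transitive, its element lies below one of the form
$$d(s_i,s_i),\qquad \neg d(s_i,s_j)\wedge d(s_j,s_i),\qquad\text{or}\qquad \neg d(s_i,s_j)\wedge\neg d(s_j,s_l)\wedge d(s_i,s_l).$$
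These are zero by the ultrametric axioms, which proves (1).

Each cell lies below $d(s_i,s_j)$ if $i\not\sim_\pi j$, and below its complement otherwise. With (1), this proves (2).

Finally, $c_\pi(s)\le c_{f^*\pi}(sf)$ by definition. So (3) follows from (1), applied to both $s$ and $sf$. ∎

### 5.2 Stages

**Definition 5.3.** A *stage* is a triple $(I,s,P)$, where $s\colon I\to S$ is a finite family and $P\subseteq\Pi(I)$ is such that $c_\pi(s)=0$ for all $\pi\notin P$. An arrow $(I,s,P)\to(J,s',Q)$ is a map $f\colon I\to J$ with $s'f=s$ and $f^*Q\subseteq P$.

The set $P$ may contain partitions whose cells are zero. We therefore never have to decide whether a cell vanishes.

**Lemma 5.4.** *The category of stages is filtered.*

*Proof.* The triple $(\emptyset,\emptyset,\Pi(\emptyset))$ is a stage.

Given stages $(I,s,P)$ and $(J,s',Q)$, take the combined family on $I\sqcup J$. Take the partitions whose restrictions to $I$ and $J$ lie in $P$ and $Q$ respectively. Every other partition has zero cell by Lemma 5.2(3). This gives a stage receiving arrows from both.

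Given arrows $f,g\colon(I,s,P)\to(J,s',Q)$, let $q\colon J\to J'$ be their coequalizer in finite sets. Since $s'f=s'g$, we have $s'=s''q$ for a family $s''\colon J'\to S$. Put $Q'=\{\pi\in\Pi(J')\mid q^*\pi\in Q\}$. If $\pi\notin Q'$, then $c_\pi(s'')\le c_{q^*\pi}(s')=0$. Thus $q$ is an arrow to the stage $(J',s'',Q')$, and $qf=qg$. ∎

We define
$$R(L,S,d)=\operatorname*{colim}_{(I,s,P)}R(I,P).$$
This is a reduced $k$-algebra, being a filtered colimit of such. Any finite list of its elements can be represented at a common stage.

### 5.3 The lifting theorem

**Theorem 5.5.** *The construction $R$ is a functor from $\mathbf{ULat}$ to reduced $k$-algebras, and there is an isomorphism $\operatorname{Zar}(R(L,S,d))\cong L$ that is natural in $(L,S,d)$.*

*Proof.* For a stage $\alpha=(I,s,P)$ and $U\subseteq P$, put
$$[U]_\alpha=\bigvee_{\pi\in U}c_\pi(s).$$
By Lemma 5.2(1), this is a Boolean homomorphism from the subsets of $P$ to $B(L)$. By Lemma 5.2(2), it sends $U_{ij}$ to $d(s_i,s_j)$. Lemma 4.6 then shows that
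$$\delta_\alpha(r)=[\operatorname{supp}r]_\alpha$$
lies in $L$. Thus $\delta_\alpha$ is a support $R(I,P)\to L$.

For an arrow $f\colon\alpha\to\beta$, equation (4.1) and Lemma 5.2(3) give $\delta_\beta(f_*r)=\delta_\alpha(r)$. The maps $\delta_\alpha$ therefore induce a support $\delta\colon R(L,S,d)\to L$. We check the two conditions of Lemma 2.1.

*Generation.* Given $s_1,s_2\in S$, consider the stage $(\{1,2\},s,\Pi(\{1,2\}))$. There we have $\delta(t_1-t_2)=d(s_1,s_2)$, and these distances generate $L$.

*Radical membership.* Suppose that $\delta(r)\le\delta(g_1)\vee\dots\vee\delta(g_m)$. Represent all these elements at one stage $\alpha=(I,s,P)$, and let
$$Z=\operatorname{supp}r\setminus(\operatorname{supp}g_1\cup\dots\cup\operatorname{supp}g_m).$$
Then $[Z]_\alpha=0$, so $c_\pi(s)=0$ for all $\pi\in Z$. Hence $(I,s,P\setminus Z)$ is a stage, and the identity of $I$ is an arrow from $\alpha$ to it. At this stage, the support of $r$ is contained in the union of the supports of the $g_j$. By Proposition 4.8, a power of $r$ lies in $(g_1,\dots,g_m)$ there, and hence in the colimit.

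So $\delta$ induces an isomorphism $\operatorname{Zar}(R(L,S,d))\cong L$.

*Functoriality.* Let $(h,\varphi)\colon(L,S,d)\to(L',S',d')$ be a morphism. The extension of $h$ to Boolean envelopes sends $c_\pi(s)$ to $c_\pi(\varphi s)$. Therefore $(I,s,P)\mapsto(I,\varphi s,P)$ is a functor between the categories of stages. It leaves the rings $R(I,P)$ and their transition maps unchanged, so it induces a homomorphism $R(h,\varphi)$ of colimits. This assignment respects identities and composition. The same identity of cells gives $\delta'\circ R(h,\varphi)=h\circ\delta$, which is naturality. ∎

**Theorem 5.6.** *For every category $\mathcal C$ and functor $L\colon\mathcal C\to\mathbf{DLat}$, the following are equivalent:*

1. *$L$ lifts to commutative rings.*
2. *$L$ has a natural generating ultrametric.*
3. *$L$ lifts to reduced $k$-algebras.*

*Proof.* For (1) ⇒ (2), transport the ultrametric of Example 3.3 along the given natural isomorphism. For (2) ⇒ (3), compose with the functor of Theorem 5.5. The implication (3) ⇒ (1) is immediate. ∎

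In particular, whether a diagram lifts does not depend on the characteristic or the ground field. Applying Theorem 5.6 to Example 3.4 recovers, classically, Hochster's theorem and the invertibility of Spec on surjections.

**Corollary 5.7.** *Let $M$ be a functor from $\mathcal C$ to algebras of some finitary signature. Suppose that $L\colon\mathcal C\to\mathbf{DLat}$ is naturally isomorphic, as a diagram of join-semilattices, to the diagram of finitely generated congruences of $M$. Then $L$ lifts to commutative rings.*

*Proof.* Let $d(a,b)$ be the congruence generated by $(a,b)$. This is a natural generating ultrametric on the underlying sets of $M$. ∎

## 6 Diagrams of spectral spaces

From now on we work classically. Let $X$ be a functor from a small category $\mathcal C$ to spectral spaces and spectral maps. We say that $X$ *lifts* if there is a functor $A\colon\mathcal C^{\mathrm{op}}\to\mathbf{Ring}$ with natural homeomorphisms $\operatorname{Spec}A(c)\cong X(c)$. By Stone duality, this is equivalent to lifting the contravariant diagram of lattices of compact opens.

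### 6.1 Coincidence systems

**Definition 6.1.** A *coincidence system* at an object $c$ assigns a closed set $E(f,g)\subseteq X(b)$ to every pair of arrows $f,g\colon b\to c$, subject to the following conditions:

- **(C1)** $E(f,f)=X(b)$, $\ E(f,g)=E(g,f)$, and $E(f,g)\cap E(g,h)\subseteq E(f,h)$.
- **(C2)** $E(fw,gw)=X(w)^{-1}E(f,g)$ for every $w\colon b'\to b$.

The system is *constructible* if each $E(f,g)$ has compact complement. It *respects* a compact open $U\subseteq X(c)$ if $X(f)^{-1}U$ and $X(g)^{-1}U$ always have the same intersection with $E(f,g)$.

**Theorem 6.2.** *The diagram $X$ lifts if and only if, for every object $c$, every compact open of $X(c)$ is respected by some constructible coincidence system at $c$.*

*Proof.* (⇒) Identify $X$ with $\operatorname{Spec}\circ A$, and write $U=D(a_1)\cup\dots\cup D(a_m)$. Let $E(f,g)$ be the common zero set of the elements $A(f)(a_i)-A(g)(a_i)$. This is a constructible coincidence system that respects $U$.

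(⇐) Consider all triples $\lambda=(c,U,E)$ in which $E$ is a constructible system at $c$ respecting $U$. Let $S(b)$ be the set of pairs $(\lambda,f)$ with $f\colon b\to c$. Precomposition makes $S$ a contravariant functor. Define
$$u(\lambda,f)=X(f)^{-1}U,\qquad
e\big((\lambda,f),(\lambda',g)\big)=
\begin{cases}X(b)\setminus E(f,g)&\text{if }\lambda=\lambda',\\ X(b)&\text{otherwise.}\end{cases}$$
These are compact opens. Condition (C1) makes $e$ an ultrametric, and (C2) makes it natural. Inequality $(*)$ holds because $E$ respects $U$. Taking $f$ to be an identity shows that every compact open is a value of $u$. We have an ultrametric subbase, so Lemma 3.6 and Theorem 5.6 apply. ∎

### 6.2 Noetherian and finite diagrams

Taking every $E(f,g)$ to be the whole space gives a coincidence system, and intersections of coincidence systems are again such. There is thus a least system at $c$, which we denote by $E_c$.

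**Theorem 6.3.** *If $X$ lifts, then $X(f)$ and $X(g)$ agree on $E_c(f,g)$ for all $f,g\colon b\to c$. The converse holds if every space in the diagram is Noetherian.*

*Proof.* If $X$ lifts, then Theorem 6.2 and minimality show that $E_c$ respects every compact open of $X(c)$. Compact opens separate points, so the maps agree on $E_c(f,g)$.

Conversely, if the maps agree there, then $E_c$ respects every compact open. Every open subset of a Noetherian space is compact, so $E_c$ is constructible. ∎

**Corollary 6.4.** *Whether a finite diagram of finite spectral spaces lifts is decidable in polynomial time.*

*Proof.* The input consists of the composition table of $\mathcal C$, the specialization orders and the maps. The triples $(f,g,x)$ with $x\in E_c(f,g)$ form the least set closed under the following rules:

- for fixed $x$, the relation between $f$ and $g$ is reflexive, symmetric and transitive;
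- $(f,g,x)$ implies $(f,g,y)$ whenever $y\in\overline{\{x\}}$;
- $(fw,gw,x)$ and $(f,g,X(w)(x))$ imply each other.

There are polynomially many triples and rule instances. Compute this set, and test whether $X(f)(x)=X(g)(x)$ for each of its members. ∎

### 6.3 Shapes over which every diagram lifts

**Corollary 6.5.** *Every $\mathcal C$-indexed diagram of spectral spaces lifts if and only if every arrow of $\mathcal C$ is an epimorphism.*

*Proof.* (⇐) Put $E(f,g)=\emptyset$ for $f\ne g$, and $E(f,f)=X(b)$. Condition (C2) holds because $fw=gw$ implies $f=g$. This system is constructible and respects every compact open.

(⇒) Suppose that $f\ne g\colon b\to c$ and $fw=gw$. Let $\mathbb S=\{0,1\}$ be the Sierpiński space, with $\{1\}$ open. Define a diagram by
$$X(a)=\mathbb S^{\operatorname{Hom}(a,c)},\qquad X(v)(x)(h)=x(hv).$$
The constant function $1$ is a generic point of $X(a)$, and every $X(v)$ preserves it. By (C1) and (C2), the closed set $E_c(f,g)$ contains the image of $X(w)$, so it equals $X(b)$. However, $X(f)(x)(\mathrm{id}_c)=x(f)$ and $X(g)(x)(\mathrm{id}_c)=x(g)$. Hence $X(f)\ne X(g)$, and Theorem 6.3 excludes a lift. ∎

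### 6.4 Examples and counterexamples

**Example 6.6 (Retractions).** An idempotent spectral map $\rho\colon X\to X$ is induced by an idempotent ring endomorphism if and only if its image $Y$ is closed.

*Proof.* Use the monoid $\{1,\rho\}$ as index category. A coincidence system is a closed set $E=E(1,\rho)$ with $\rho^{-1}E=X$, that is, a closed set containing $Y$. If the diagram lifts, Theorem 6.3 shows that $\rho$ fixes $\overline Y$ pointwise, so $\overline Y=Y$.

Conversely, suppose that $Y$ is closed, and let $U$ be compact open. The symmetric difference $U\mathbin{\triangle}\rho^{-1}U$ is constructible, hence compact, and it misses $Y$. It therefore lies in a compact open $V$ that misses $Y$. The system $E=X\setminus V$ is constructible and respects $U$. ∎

**Example 6.7 (Hochster duals).** No endofunctor $F$ of $\mathbf{Ring}$ has $\operatorname{Spec}F(A)$ naturally homeomorphic to $\operatorname{Spec}A$ with the inverse topology. Indeed, the idempotent endomorphism $T\mapsto0$ of $\mathbb Q[T]$ induces a map with image $\{(T)\}$. This set is not closed in the inverse topology, so Example 6.6 applies.

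**Example 6.8 (Closed maps).** Let $\operatorname{gen}Z$ be the set of points whose closure meets $Z$. Consider the spectral spaces in which $\operatorname{gen}(U\setminus V)$ is open for all compact opens $U$ and $V$. These include all finite spectral spaces and all Stone spaces. Spec is invertible on the category of these spaces and closed spectral maps.

*Proof.* Take the compact opens as the points of the ultrametric space, with $d(U,V)=\operatorname{gen}(U\mathbin{\triangle}V)$. This set is open by assumption, and compact because $U\mathbin{\triangle}V$ is. The triangle inequality follows from that for symmetric differences, and $d(U,\emptyset)=U$.

A closed continuous map $\varphi$ sends the closure of a point onto the closure of its image. Hence $\varphi^{-1}\operatorname{gen}Z=\operatorname{gen}\varphi^{-1}Z$, so $d$ is natural. Apply Theorem 5.6. ∎

**Example 6.9 (Finite subcategories do not suffice).** Let $\tau$ be the homeomorphism of $\operatorname{Spec}\mathbb Z$ that exchanges $(2)$ and $(3)$ and fixes all other points. For each prime $\ell>3$, let $\iota_\ell$ be the map from a fixed one-point space with image $(\ell)$. These maps generate a category on which Spec is not invertible, although it is invertible on every finite subcategory.

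*Proof.* Since $\tau\iota_\ell=\iota_\ell$, the least system has $(\ell)\in E(\mathrm{id},\tau)$ for all $\ell>3$. These points are dense, and $\tau\ne\mathrm{id}$, so Theorem 6.3 excludes a lift.

If only finitely many $\iota_\ell$ are retained, let $E(\mathrm{id},\tau)$ consist of their images, and put $E(\iota_\ell,\iota_{\ell'})=\emptyset$ for $\ell\ne\ell'$. This defines a constructible system that respects every compact open. At the one-point space the condition of Theorem 6.2 is trivial. ∎

## 7 Schemes and valuation spectra

### 7.1 Separated schemes

We use the following form of Noetherian approximation [10, Appendix C]. If $Y$ is a quasi-compact separated scheme and $U\subseteq Y$ is a quasi-compact open, then $U=p^{-1}U_0$ for some morphism $p\colon Y\to Y_0$, where $Y_0$ is separated and of finite type over $\mathbb Z$ and $U_0\subseteq Y_0$ is open.

**Theorem 7.1.** *For every field $k$, there is a contravariant functor $A$ from quasi-compact separated schemes to reduced $k$-algebras, together with natural homeomorphisms $\operatorname{Spec}A(Y)\cong|Y|$.*

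*Proof.* The spaces $|Y|$ are spectral, and morphisms between these schemes induce spectral maps. Fix a set of representatives for the isomorphism classes of pairs $\lambda=(Y_0,U_0)$ as above. Let $S(Y)$ be the set of pairs $(\lambda,p)$ with $p\colon Y\to Y_0$. Writing $\Delta\subseteq Y_0\times Y_0$ for the closed diagonal, define
$$u(\lambda,p)=p^{-1}U_0,\qquad
e\big((\lambda,p),(\lambda',p')\big)=
\begin{cases}Y\setminus(p,p')^{-1}\Delta&\text{if }\lambda=\lambda',\\ Y&\text{otherwise.}\end{cases}$$
These are compact opens, since $Y$ is quasi-compact and both $Y_0$ and $Y_0\times Y_0$ are Noetherian. They are natural under precomposition.

A point $y$ lies in $(p,p')^{-1}\Delta$ exactly when $p$ and $p'$ agree on $\operatorname{Spec}\kappa(y)$. This is an equivalence relation on morphisms, so $e$ is an ultrametric. It also implies $p(y)=p'(y)$, which gives $(*)$. By approximation, every compact open of $Y$ is a value of $u$. Lemma 3.6 and Theorem 5.6 now give the functor. ∎

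The homeomorphisms concern only the underlying spaces and carry no claim about structure sheaves.

**Corollary 7.2.** *A diagram of spectral spaces underlies a diagram of separated schemes if and only if it underlies a diagram of affine schemes.* ∎

**Example 7.3.** Theorem 7.1 fails for quasi-compact quasi-separated schemes. Glue two copies of the spectrum of a discrete valuation ring along their generic points. The exchange $\tau$ of the two copies and the inclusion $\iota$ of the generic point are scheme morphisms with $\tau\iota=\iota$. Their underlying diagram is the obstruction described in the introduction.

### 7.2 The valuation spectrum

The valuation spectrum $\operatorname{Spv}A$ is a spectral space, and the sets
$$U(a,b)=\{v\mid v(a)\le v(b)\ne0\}$$
form a subbase of compact opens [5, §2]. These sets are natural in $A$.

**Theorem 7.4.** *For every field $k$, there is a functor $F$ from commutative rings to reduced $k$-algebras with natural homeomorphisms $\operatorname{Spec}F(A)\cong\operatorname{Spv}A$.*

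*Proof.* Take $S(A)=A\times A$ and $u=U$. Put
$$e\big((a,b),(a',b')\big)=U(a-a',a-a')\cup U(b-b',b-b').$$
A valuation $v$ lies outside this set exactly when $a\equiv a'$ and $b\equiv b'$ modulo the prime ideal $v^{-1}(0)$. Thus $e$ is an ultrametric. For such a $v$ we have $v(a)=v(a')$ and $v(b)=v(b')$, which gives $(*)$. Apply Lemma 3.6 and Theorem 5.6. ∎

## 8 Conclusion

### 8.1 Summary

We have given a necessary and sufficient condition for the invertibility of Spec, on arbitrary diagrams and over any field. The condition is that the compact opens be generated by a natural ultrametric. For small diagrams it can be checked one compact open at a time, and for finite diagrams of finite spaces it can be decided in polynomial time.

### 8.2 Related work

**Hochster's construction.** Several ingredients of Section 4 are due to Hochster [4]. He works inside a product of rational function fields, attaches order valuations to specializations, and divides a high power of one element by another.

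His general sufficient condition asks for generating families of compact opens whose index sets are mapped injectively. In Definition 3.5, this is the case where distinct names always have distance $1$. That case already gives the positive half of Corollary 6.5. Obstructions of the kind in our introduction also go back to his paper. The new step here is to attach variables to blocks of partitions. Variables can then be identified, and the resulting condition is necessary as well as sufficient.

**Other proofs of Hochster's theorem.** Banaschewski [1] proved the theorem for coherent frames without the axiom of choice. Ershov [3] and Schröer [9] construct rings for finite spaces and pass to a filtered colimit along surjections. Section 5 follows the same general plan, with a category of stages that allows generators to be identified.

**Lattice-valued distances.** Distances with values in a semilattice are an established tool in congruence representation problems; see Růžička, Tůma and Wehrung [8]. The congruence distance in Corollary 5.7 is the standard example from that subject.

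### 8.3 Future work

Example 7.3 shows that more diagrams lift to arbitrary schemes than to affine ones. We have not characterized this larger class. Equalizers of scheme morphisms are only locally closed, so a criterion would have to allow more general coincidence sets.

The rings constructed here are in general not Noetherian. Deciding which diagrams lift to Noetherian rings includes, as its one-object case, the problem of characterizing their spectra, which we do not address.
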